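# A Short Proof of the Interpolation Theorem for the Prelimit Generator Comparison Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman's prelimit generator comparison approach of Stein's method rests on a spline that extends a function on $\delta\mathbb Z^d$ to a $C^3$ function whose derivatives are bounded by nearby finite differences. We give a short proof of this interpolation theorem, for the same spline and in every dimension. The kernel of the spline is the fourth difference of a single function of one variable, and summation by parts then expresses every derivative in terms of the matching differences. We also give an elementary proof of the accompanying $M/M/1$ error bound, which shows that the Wasserstein error is exactly $\delta/2$.

## 1. Introduction

Stein's method is now a common way to measure how well a diffusion approximates the steady state of a Markov chain. Braverman (2022) introduced a version that starts from the Poisson equation of the chain. It has since been applied to the join-the-shortest-queue system (Braverman 2023) and the Wright–Fisher model (Braverman and Gan 2023).

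Let $X\in\delta\mathbb Z^d$ and $Y\in\mathbb R^d$ have the stationary laws of the chain and the diffusion, with generators $G_X$ and $G_Y$. The Poisson equation $G_Xf_h=\mathbb Eh(X)-h$ makes sense only on the lattice, so it cannot be evaluated at $Y$. One therefore applies an interpolator $A$ to both sides and obtains, under integrability conditions,

$$\mathbb Eh(X)-\mathbb EAh(Y)=\mathbb E\big[AG_Xf_h(Y)-G_YAf_h(Y)\big].$$

To Taylor expand the right-hand side, one needs $Af_h$ to be three times continuously differentiable. Its derivatives must also be bounded by finite differences of $f_h$, since these are what couplings of the chain control. The main theorem of Braverman (2022) says that a certain degree-7 spline has these properties. It is Theorem 1 there for $d=1$ and Theorem 3 for general $d$; we use the numbering of the arXiv version.

The original proof works cell by cell. In one dimension, it matches the derivatives of neighboring polynomials for arbitrary data. In higher dimensions, a separate lemma glues the polynomials along the faces of the cells and then establishes the bound one coordinate at a time.

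We instead observe that

$$Af(x)=\sum_{m\in\mathbb Z}f(\delta m)\,(\Delta^4g)(x/\delta-m)$$

for one fixed $C^3$ function $g$, which is zero on a left half-line and cubic on a right half-line. Smoothness of $Af$ is then automatic. To bound the $a$th derivative, we move $a$ of the four differences from $g$ to $f$. The same two steps work in $d$ dimensions, with no gluing lemma and no induction on the dimension. The only numerical check is the evaluation of one polynomial and three of its derivatives at one point.

The one other theorem in Braverman (2022), Theorem 2, bounds the error of the diffusion approximation of the $M/M/1$ queue by $C\delta(1+1/\rho)$. We show by a direct coupling that this error equals $\delta/2$. No result of that paper is used in our proofs.

Section 2 proves the one-dimensional interpolation theorem, Section 3 treats the $M/M/1$ system, and Section 4 concludes. Appendix A contains the multidimensional theorem.

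### 1.1. Related Work on Lattice Interpolation

The spline studied here is Braverman's. Braverman and Gan (2023) quote his theorem and derive further properties of the spline. We know of no other proof of the theorem.

Our tools come from classical spline theory. Writing a kernel as a finite difference of a one-sided function goes back to Schoenberg (1946), whose cubic B-spline is a fourth difference of $x_+^3/6$. Summation by parts is the standard way to differentiate a B-spline series. Müller and Schweiger (2017) and Ortner and Shapeev (2012) use B-spline smoothing to compare discrete and continuous derivatives. Such smoothing does not preserve lattice values, and Ortner and Shapeev restore them by inverting a convolution, which is a nonlocal operation.

Our kernel can also be written as a shifted cubic B-spline convolved with $g^{(4)}$. Blu et al. (2001, 2003) study B-spline factorizations of piecewise polynomial kernels in general. In this language, $g^{(4)}$ is a local dual function in the sense of de Boor (1976). Our contribution is to find this structure in Braverman's spline and use it to prove his theorem.

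For the $M/M/1$ bound, Braverman (2022) points to alternative derivations from the Stein bounds of Peköz and Röllin (2011) and Ross (2011). We use two textbook facts instead. The integer part of an exponential variable is geometric, and the Wasserstein distance between stochastically ordered laws is the difference of their means.

### 1.2. Notation

Fix $\delta>0$. For $x\in\mathbb R$, set $k(x)=\lfloor x/\delta\rfloor$ and $t(x)=x/\delta-k(x)\in[0,1)$. These definitions apply coordinatewise to vectors. The symbol $\Delta$ denotes a forward difference, with step $\delta$ for lattice functions and step 1 for functions $\psi$ on $\mathbb R$:

$$\Delta f(\delta k)=f(\delta(k+1))-f(\delta k),\qquad \Delta\psi(y)=\psi(y+1)-\psi(y).$$

In $d$ dimensions, $\Delta^a$ and $\partial^a$ take $a_j$ differences or derivatives in coordinate $j$, and $\|a\|_1=\sum_ja_j$. We write $e=(1,\dots,1)$ and read inequalities between vectors coordinatewise. The convex hull of $B$ is $\operatorname{Conv}(B)$, and $\mathrm{Lip}(1)$ is the set of 1-Lipschitz functions on $\mathbb R$.

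## 2. One-Dimensional Interpolation

Section 2.1 recalls the spline and states the theorem. Section 2.2 introduces the kernel and gives the proof.

### 2.1. The Interpolator

Let $K\subset\mathbb R$ be an interval, let $f:K\cap\delta\mathbb Z\to\mathbb R$, and put $K_4=\{x\in K\cap\delta\mathbb Z:x+4\delta\in K\}$. Define

$$q(t)=-\tfrac{23}{3}t^4+\tfrac{41}{2}t^5-\tfrac{55}{3}t^6+\tfrac{11}{2}t^7 .$$

On the cell $[\delta k,\delta(k+1))$, with $t=(x-\delta k)/\delta$, Braverman's spline is the polynomial

$$P_k(x)=\Big[1+t\big(\Delta-\tfrac12\Delta^2+\tfrac13\Delta^3\big)+\tfrac{t^2}{2}\big(\Delta^2-\Delta^3\big)+\tfrac{t^3}{6}\Delta^3\Big]f(\delta k)+q(t)\Delta^4f(\delta k).$$

The bracket equals $\sum_{n=0}^3\binom tn\Delta^n$, so the first term is Newton's form of the cubic through $f(\delta k),\dots,f(\delta(k+3))$. For $0\le i\le4$, let $\ell_i$ be the polynomial of degree at most 3 with $\ell_i(n)=1(n=i)$ for $n=0,1,2,3$. In particular, $\ell_4=0$. The weight of $f(\delta(k+i))$ in $P_k(x)$ is then

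$$\alpha^k_{k+i}(x)=J_i\Big(\frac{x-\delta k}{\delta}\Big),\qquad\text{where}\quad J_i=\ell_i+(-1)^i\binom4i q. \tag{1}$$

**Theorem 1.** *For $x\in\operatorname{Conv}(K_4)$, let*

$$Af(x)=\sum_{i=0}^4\alpha^{k(x)}_{k(x)+i}(x)\,f\big(\delta(k(x)+i)\big).$$

*(a) The function $Af$ is $C^3$ on $\operatorname{Conv}(K_4)$, is $C^\infty$ away from $K_4$, and agrees with $f$ on $K_4$.*

*(b) There is an absolute constant $C$ such that*

$$\big|(Af)^{(a)}(x)\big|\le C\delta^{-a}\max_{0\le i\le4-a}\big|\Delta^af\big(\delta(k(x)+i)\big)\big|$$

*for $0\le a\le3$ and all $x\in\operatorname{Conv}(K_4)$. The same bound holds for $a=4$ when $x\notin K_4$.*

*(c) Each weight is a polynomial of degree 7 in $(x-\delta k)/\delta$, with coefficients free of $k$ and $\delta$. For $x\in\mathbb R$, $j,k\in\mathbb Z$ and $0\le i\le 4$,*

$$\alpha^k_{k+i}(\delta k)=1(i=0),\qquad \sum_{n=0}^4\alpha^k_{k+n}(x)=1,\qquad \alpha^{k+j}_{k+j+i}(x+\delta j)=\alpha^k_{k+i}(x).$$

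### 2.2. The Kernel

Let $p(y)=(y-1)(y-2)(y-3)/6$ and define

$$g(y)=\begin{cases}0,&y<0,\\ q(y),&0\le y<1,\\ p(y),&y\ge1.\end{cases}$$

We claim that $g\in C^3(\mathbb R)$. At the origin, $q$ has a zero of order four. At the point 1,

$$\begin{aligned}q(1)&=-\tfrac{23}3+\tfrac{41}2-\tfrac{55}3+\tfrac{11}2=0,& q'(1)&=-\tfrac{92}3+\tfrac{205}2-110+\tfrac{77}2=\tfrac13,\\ q''(1)&=-92+410-550+231=-1,& q'''(1)&=-184+1230-2200+1155=1,\end{aligned}$$

and these values agree with those of $p(1+s)=s/3-s^2/2+s^3/6$. This proves the claim.

Taking $g^{(4)}$ to be the right derivative of $g'''$, we set

$$\varphi=\Delta^4g,\qquad \varphi_a=\Delta^{4-a}g^{(a)},\quad 0\le a\le4,$$

so that $\varphi_0=\varphi$. The next lemma is proved at the end of the section.

**Lemma 1.**

*(i) The function $\varphi$ is $C^3$ on $\mathbb R$ and is a polynomial between consecutive integers. Moreover, $\varphi^{(a)}=\Delta^a\varphi_a$ on $\mathbb R$ for $0\le a\le3$, and on $\mathbb R\setminus\mathbb Z$ for $a=4$.*

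*(ii) Each $\varphi_a$ is bounded and vanishes outside $[a-4,1)$.*

*(iii) For $t\in[0,1)$ and $0\le i\le4$, we have $\varphi(t-i)=J_i(t)$.*

*Proof of Theorem 1.* Part (c) follows from (1), because $q$ has degree 7, $q(0)=0$, $\sum_i\ell_i=1$ and $\sum_i(-1)^i\binom4i=0$. The identity $J_i(0)=1(i=0)$ also gives $Af=f$ on $K_4$.

Extend $f$ to $\delta\mathbb Z$ by zero. This does not affect the statement, because $x\in\operatorname{Conv}(K_4)$ implies $\delta k(x)\in K_4$. By Lemma 1(ii) and (iii),

$$Af(x)=\sum_{m\in\mathbb Z}f(\delta m)\,\varphi(x/\delta-m). \tag{2}$$

The sum is locally finite, so Lemma 1(i) gives the smoothness in (a).

If $\psi$ vanishes outside a bounded set, then shifting the index of summation gives

$$\sum_mf(\delta m)\,\Delta\psi(y-m)=\sum_m\Delta f(\delta m)\,\psi(y-m). \tag{3}$$

Differentiate (2) $a$ times, substitute $\varphi^{(a)}=\Delta^a\varphi_a$, and apply (3) $a$ times. By Lemma 1(ii), only the terms with $k(x)\le m\le k(x)+4-a$ remain. Hence

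$$(Af)^{(a)}(x)=\delta^{-a}\sum_{i=0}^{4-a}\varphi_a\big(t(x)-i\big)\,\Delta^af\big(\delta(k(x)+i)\big), \tag{4}$$

where $x\notin\delta\mathbb Z$ if $a=4$. This proves (b) with $C=5M$, where $M=\max_a\sup|\varphi_a|$. $\square$

*Proof of Lemma 1.* Part (i) holds because $g$ is $C^3$, its polynomial pieces meet at integers, and differences commute with derivatives.

For (ii), note that $\varphi_a(y)$ is a linear combination of the values of $g^{(a)}$ at $y,y+1,\dots,y+4-a$. If $y<a-4$, all these values are zero. If $y\ge1$, then $\varphi_a(y)=\Delta^{4-a}p^{(a)}(y)=0$, since $p$ is a cubic. Thus $\varphi_a$ has bounded support and finitely many polynomial pieces, so it is bounded.

For (iii), observe that $g$ vanishes at every integer $n\le3$ and that $g(4)=1$. Together with (ii), this gives $\varphi(n)=1(n=0)$ for all $n\in\mathbb Z$. For $t\in[0,1)$, expanding $\Delta^4$ gives

$$\varphi(t-i)=\sum_{j=0}^4(-1)^j\binom4jg(t+j-i)=(-1)^i\binom4iq(t)+r_i(t),$$

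where

$$r_i(t)=\sum_{j=i+1}^4(-1)^j\binom4jp(t+j-i)$$

is a polynomial of degree at most 3. For $n\in\{0,1,2,3\}$, the value $g(n+j-i)$ equals $p(n+j-i)$ when $j>i$ and equals zero when $j\le i$. Therefore $r_i(n)=\varphi(n-i)=1(n=i)$, so $r_i=\ell_i$. $\square$

## 3. The Exact Error for the $M/M/1$ System

Consider an $M/M/1$ queue with arrival rate $\lambda$, service rate $\mu$ and utilization $\rho=\lambda/\mu\in(0,1)$. Let $X$ be $\delta$ times its stationary customer count. Detailed balance gives

$$\mathbb P(X\ge\delta k)=\rho^k,\quad k=0,1,2,\dots,\qquad\text{so}\qquad \mathbb EX=\frac{\delta\rho}{1-\rho}.$$

The approximating diffusion is Brownian motion with drift $\delta(\lambda-\mu)$ and variance $\delta^2(\lambda+\mu)$, reflected at zero. A reflected Brownian motion with drift $-b<0$ and variance $\sigma^2$ has an exponential stationary law with mean $\sigma^2/(2b)$ (Harrison 1985). As in Braverman (2022), the approximation $Y$ is therefore exponential with mean $\delta c$, where

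$$c=\frac{1+\rho}{2(1-\rho)}.$$

**Theorem 2.** *For all $\delta>0$ and $\rho\in(0,1)$,*

$$\sup_{h\in\mathrm{Lip}(1)}\big|\mathbb Eh(X)-\mathbb Eh(Y)\big|=\frac\delta2 .$$

*In particular, the bound $C\delta(1+1/\rho)$ holds with $C=1/2$.*

*Proof of Theorem 2.* Let $\theta=\log(1/\rho)$. Jensen's inequality gives

$$\theta=\int_\rho^1\frac{ds}{s}\ge\frac{1-\rho}{(1+\rho)/2}=\frac1c .$$

Let $Z$ be exponential with mean one, and set $X=\delta\lfloor Z/\theta\rfloor$ and $Y=\delta cZ$. These have the required laws because $\mathbb P(Z\ge k\theta)=\rho^k$, and they satisfy $X\le\delta Z/\theta\le Y$. For $h\in\mathrm{Lip}(1)$, it follows that

$$\big|\mathbb Eh(X)-\mathbb Eh(Y)\big|\le\mathbb E(Y-X)=\frac{\delta(1+\rho)}{2(1-\rho)}-\frac{\delta\rho}{1-\rho}=\frac\delta2 .$$

The function $h(x)=x$ attains equality. $\square$

This argument uses the explicit laws of $X$ and $Y$. It therefore does not illustrate the prelimit approach, which was the purpose of the original proof.

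## 4. Conclusion

The interpolation theorem follows from writing the kernel as $\Delta^4g$ and summing by parts. Since the operator is unchanged, existing applications can use the exact formulas (4) and (5) directly.

The proof also explains the coefficients of $q$: it is the Hermite polynomial joining $0$ to $\binom{y-1}{3}$. Braverman (2022) remarks that smoother interpolators should be available, and they are obtained in the same way. For any $r\ge1$, replace $p$ by $\binom{y-1}{r-1}$. Replace $q$ by the polynomial of degree at most $2r-1$ that makes $g\in C^{r-1}$, and define $A$ by (2) with $\varphi=\Delta^rg$. The arguments above give a $C^{r-1}$ interpolant that uses $r+1$ points and satisfies (4) with $r$ in place of 4.

We have not addressed the construction, raised by Braverman and Gan (2023), of an interpolator that switches from forward to backward differences near a boundary. Such an operator is not translation invariant, so it cannot be described by a single kernel.

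## Appendix A. Multidimensional Interpolation

Let $K\subset\mathbb R^d$ be convex, let $f:K\cap\delta\mathbb Z^d\to\mathbb R$, and put

$$K_4=\{\delta k\in\delta\mathbb Z^d:\ \delta(k+i)\in K\text{ for all integer vectors }0\le i\le4e\}.$$

When $d>1$, the formula for $Af$ on $\operatorname{Conv}(K_4)$ can call for values of $f$ outside $K$. An example is $K=\{x_1+x_2\ge0\}$ with $x=(\delta/2,-\delta/2)$. We therefore extend $f$ to $\delta\mathbb Z^d$ in any way and prove the theorem on all of $\mathbb R^d$. Wherever $\delta k(x)\in K_4$, the extension enters neither $Af(x)$ nor the bound below.

**Theorem 3.** *For $x\in\mathbb R^d$, let*

$$Af(x)=\sum_{0\le i\le4e}\Big(\prod_{j=1}^d\alpha^{k_j(x)}_{k_j(x)+i_j}(x_j)\Big)f\big(\delta(k(x)+i)\big).$$

*Then $Af$ is $C^3$ on $\mathbb R^d$, is $C^\infty$ on every open lattice cell, and agrees with $f$ on $\delta\mathbb Z^d$. There is a constant $C$ depending only on $d$ such that*

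$$|\partial^aAf(x)|\le C\delta^{-\|a\|_1}\max_{0\le i\le4e-a}\big|\Delta^af\big(\delta(k(x)+i)\big)\big|$$

*whenever $0\le a\le4e$ and $x_j\notin\delta\mathbb Z$ for each $j$ with $a_j=4$. In particular, the bound holds everywhere if $\|a\|_1\le3$ and almost everywhere if $\|a\|_1=4$.*

*Proof of Theorem 3.* Agreement on the lattice follows from $J_i(0)=1(i=0)$. By Lemma 1(ii) and (iii),

$$Af(x)=\sum_{m\in\mathbb Z^d}f(\delta m)\prod_{j=1}^d\varphi(x_j/\delta-m_j).$$

The sum is locally finite, so the smoothness claims follow from Lemma 1(i). Differentiate the $j$th factor $a_j$ times and apply (3) $a_j$ times in the index $m_j$. This gives

$$\partial^aAf(x)=\delta^{-\|a\|_1}\sum_{0\le i\le4e-a}\Big(\prod_{j=1}^d\varphi_{a_j}\big(t_j(x)-i_j\big)\Big)\Delta^af\big(\delta(k(x)+i)\big). \tag{5}$$

The bound follows with $C=(5M)^d$. $\square$
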